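\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Metric cotype via second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Mendel and Naor
that metric cotype and Rademacher cotype are equivalent for Banach
spaces, with better constants in both directions. After a function is
averaged over a large box, its increments are linear in the direction
up to a sum of second differences, and these are small by the triangle
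inequality. This observation replaces the combinatorial part of the
earlier proofs. With a smooth kernel in place of the box, the same
argument works on tori of side length $n^{1/2+1/q}$.
\end{abstract}

\maketitle

\section{Introduction}

By a 1976 theorem of Ribe~\cite{Ribe76}, the uniform structure of a
Banach space determines its finite dimensional subspaces up to a fixed
isomorphism constant. The program that grew out of this result,
formulated by Bourgain in~\cite{Bou86}, asks for descriptions of the
local invariants of Banach spaces which mention only distances. For
Rademacher type such descriptions go back to Enflo~\cite{Enflo78} and
to Bourgain, Milman and Wolfson~\cite{BMW86}, and Enflo's condition was
shown to be equivalent to the linear one by Ivanisvili, van Handel and
Volberg~\cite{IHV20}. This paper is about cotype.

For a Banach space $X$ and $q\in[2,\infty)$, let $C_q(X)$ be the least
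$C\in[0,\infty]$ such that all finite sequences $v_1,\ldots,v_n\in X$
satisfy
\begin{equation}\label{eq:rademacher}
\sum_{j=1}^n\|v_j\|_X^q\le C^q\,\E_\e\Big\|\sum_{j=1}^n\e_jv_j\Big\|_X^q.
\end{equation}
One says that $X$ has Rademacher cotype $q$ when $C_q(X)<\infty$.
Throughout, $\e$ is uniform on $\{-1,1\}^n$, $\delta$ is uniform on
$\{-1,0,1\}^n$, $\E_x$ is the average over $x\in\Z_m^n$, and
$e_1,\ldots,e_n$ are the coordinate vectors. The metric counterpart
of~\eqref{eq:rademacher} was found by Mendel and Naor.

\begin{definition}[Metric cotype~\cite{MN08}]
Given a metric space $(\M,d_\M)$, an integer $n\ge1$ and an even integer
$m\ge2$, let $\Gamma_q(\M;n,m)$ be the least $\Gamma$ for which all
$f:\Z_m^n\to\M$ satisfy
\begin{equation}\label{eq:metric}
\sum_{j=1}^n\E_x\, d_\M\Big(f\Big(x+\frac m2e_j\Big),f(x)\Big)^q
\le\Gamma^qm^q\,\E_\delta\E_x\, d_\M\big(f(x+\delta),f(x)\big)^q.
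\end{equation}
Put $\Gamma_q(\M)=\sup_n\inf_{m\in2\mathbb N}\Gamma_q(\M;n,m)$. Then
$\M$ has {\em metric cotype $q$} if $\Gamma_q(\M)<\infty$.
\end{definition}

The main theorem of~\cite{MN08} states that
$\frac1{2\pi}C_q(X)\le\Gamma_q(X)\le90\,C_q(X)$ for every Banach space
$X$. Our purpose is to give a simple proof of it, in the following
sharper form.

\begin{theorem}\label{thm:main}
For $q\in[2,\infty)$, metric cotype $q$ and Rademacher cotype $q$ are
equivalent properties of a real or complex Banach space $X$, and
$$
\frac{1}{2(q+1)^{1/q}}\,C_q(X)\le\Gamma_q(X)\le
\frac12\Big(\frac32\Big)^{1/q}C_q(X).
$$
In particular, $\frac14C_q(X)\le\Gamma_q(X)\le\frac23C_q(X)$.
\end{theorem}

Theorem~\ref{thm:main} places no restriction on $m$, and our proof takes
advantage of this. The size of $m$ does matter in applications to
embeddings. The proof in~\cite{MN08} gives $m=O(n^{2+1/q})$, which
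Giladi, Mendel and Naor~\cite{GMN11} improved to $m=O(n^{1+1/q})$. The
next theorem, which is not needed for Theorem~\ref{thm:main}, shows that
the simpler method loses nothing in this respect.

\begin{theorem}\label{thm:scale}
For every Banach space $X$, every $q\in[2,\infty)$, every $n$ and every
even $m$,
$$
\Gamma_q(X;n,m)\le5\,C_q(X)+\frac{8n^{\frac12+\frac1q}}{m}.
$$
In particular, $\Gamma_q(X;n,m)\le13\,C_q(X)$ whenever
$m\ge n^{\frac12+\frac1q}$.
\end{theorem}

\subsection{Relation to earlier proofs}

\subsubsection*{1) Smoothing and approximation}
The substance of Theorem~\ref{thm:main} is the upper bound on
$\Gamma_q(X)$. We keep the outline which is implicit in~\cite{MN08} and
explicit in~\cite{GMN11}: average $f$, apply~\eqref{eq:rademacher} to the
partial differences of the average, and return to $f$ by the triangle
inequality. Averaging had been used in a similar way by
Bourgain~\cite{Bou87} and Begun~\cite{Beg99} for almost extension of
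Lipschitz maps.

In~\cite{MN08} there are $n$ averaging operators, defined by parity
conditions and designed so that the resulting Rademacher sum nearly
cancels against an average of diagonal increments of $f$. The proof
consists of a count of geodesics (Lemma~5.1 there), a coefficient by
coefficient analysis of the terms which fail to cancel (Lemma~5.4), and
an averaging over subtori which converts sign vectors into
$\{-1,0,1\}$-vectors (Lemma~2.7). The simplified proof in~\cite{GMN11} is
the simplest earlier proof for general Banach spaces that we know. It
keeps the operators and the first and last of these steps, and organizes
the cancellation by identities involving bivariate Bernoulli numbers.

None of these steps occurs below. We use a single operator, the ordinary
average over a box of side $k$. For any function $g$, the expression
$$
g(x+\delta)-g(x)-\sum_{j=1}^n\delta_j\big(g(x+e_j)-g(x)\big)
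$$
is a sum of at most $n$ second differences of $g$. When $g$ is the box
average of $f$, we let one difference act on the box, which yields a
factor $2/k$, and the other on $f$, which yields an increment already
present on the right-hand side of~\eqref{eq:metric}. Since $k$ may be
chosen after $n$, the crudest bounds suffice for this error term.
Sharing two derivatives between a kernel and a function is a standard
device of approximation theory. What we add is that it makes the
analysis of cancellations unnecessary.

\subsubsection*{2) The scaling parameter}
The optimal order $m\asymp n^{1/q}$ has been obtained for special classes
of spaces, by arguments which use additional structure. See~\cite[\S4]{MN08}
for $K$-convex spaces, \cite{EMN19} for $q$-barycentric spaces,
and~\cite{CWX26}, \cite{JLW26} for $L_1$ and the trace class. The exponent
$\frac12+\frac1q$ in Theorem~\ref{thm:scale} equals the lower bound proved
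in~\cite{GMN11} for the smoothing and approximation schemes defined there.
Eskenazis and Gordin~\cite{EG26} cite a work of Mendel~\cite{Men} on
improved scaling in~\eqref{eq:metric}. We have not had access to it and
cannot compare it with our arguments. Its title suggests that it may
overlap with Theorem~\ref{thm:scale}, for which we therefore claim no
priority.

\section{Preliminaries and notation}

Fix $q\in[2,\infty)$ and a Banach space $X\ne\{0\}$, so that
$C_q(X)\ge1$. For $h:\Z_m^n\to X$ and $u\in\Z^n$ write
$$
\|h\|_q=\big(\E_x\|h(x)\|_X^q\big)^{1/q}
\qquad\text{and}\qquad
\partial_uh(x)=h(x+u)-h(x).
$$
Translations commute with each other and preserve $\|\cdot\|_q$. In
particular,
\begin{equation}\label{eq:subadditive}
\|\partial_{u+w}h\|_q\le\|\partial_uh\|_q+\|\partial_wh\|_q.
\end{equation}
In this notation~\eqref{eq:metric} reads
\begin{equation}\label{eq:goal}
\Big(\sum_{j=1}^n\|\partial_{\frac m2e_j}f\|_q^q\Big)^{1/q}\le\Gamma mD,
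\qquad\text{where}\quad
D=\big(\E_\delta\|\partial_\delta f\|_q^q\big)^{1/q}.
\end{equation}

We also record the standard comparison between $\delta$ and $\e$.
Conditioned on the support $S$ of $\delta$, the sum $\sum_j\delta_jv_j$
is distributed as $\sum_{j\in S}\e_jv_j$. Jensen's inequality, applied to
the signs outside $S$, therefore gives
\begin{equation}\label{eq:jensen}
\E_\delta\Big\|\sum_{j=1}^n\delta_jv_j\Big\|_X^q\le
\E_\e\Big\|\sum_{j=1}^n\e_jv_j\Big\|_X^q.
\end{equation}
If $C_q(X)<\infty$, then applying~\eqref{eq:rademacher} to
$(v_j)_{j\in S}$ and using $\Pr[j\in S]=\frac23$ gives
\begin{equation}\label{eq:linear}
\sum_{j=1}^n\|v_j\|_X^q\le K^q\,\E_\delta\Big\|\sum_{j=1}^n\delta_jv_j\Big\|_X^q,
\qquad\text{where}\quad K=\Big(\frac32\Big)^{1/q}C_q(X).
\end{equation}

\section{The equivalence of the two notions of cotype}\label{sec:main}

\subsection{From metric cotype to Rademacher cotype}
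This is the easy direction. We follow~\cite[\S5.1]{MN08}, with a tent
function in place of the complex exponential used there. Fix
$v_1,\ldots,v_n\in X$ and an even $m$, and set
$$
\psi(t)=\dist(t,m\Z)-\frac m4,\qquad f(x)=\sum_{j=1}^n\psi(x_j)v_j.
$$
Note that $\psi(t+\frac m2)=-\psi(t)$. For independent uniform $x$ and
$\delta$, the variables $\psi(x_j+\delta_j)-\psi(x_j)$ are thus
independent and symmetric, and their absolute values are $|\delta_j|$. So
they have the same joint law as the $\delta_j$, and~\eqref{eq:jensen}
shows that $D^q\le\E_\e\|\sum_j\e_jv_j\|_X^q$. Also
$\partial_{\frac m2e_j}f(x)=-2\psi(x_j)v_j$, and since the trapezoid rule
overestimates the integral of a convex function,
$$
\frac1m\sum_{t\in\Z_m}|2\psi(t)|^q\ge
\frac2m\int_0^{m/2}\Big|2t-\frac m2\Big|^q\,dt=\frac{(m/2)^q}{q+1}.
$$
Substituting into~\eqref{eq:goal} gives
$$
\sum_{j=1}^n\|v_j\|_X^q\le2^q(q+1)\,\Gamma_q(X;n,m)^q\,
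\E_\e\Big\|\sum_{j=1}^n\e_jv_j\Big\|_X^q.
$$
Taking the infimum over $m$, we get
$C_q(X)\le2(q+1)^{1/q}\,\Gamma_q(X)$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:hard}
It remains to show that $\Gamma_q(X)\le K/2$ when $C_q(X)<\infty$. Fix
$n,k\in\mathbb N$, an even $m$ and $f:\Z_m^n\to X$. Let $D$ be as
in~\eqref{eq:goal}, and put
$$
M=\max_{u\in\{-1,0,1\}^n}\|\partial_uf\|_q\le3^nD.
$$
For $h:\Z_m^n\to X$ define the box average
$$
Ah(x)=\frac1{k^n}\sum_{y\in\{1,\ldots,k\}^n}h(x+y).
$$
The operator $A$ commutes with every $\partial_u$, and
\begin{equation}\label{eq:box}
\|Ah\|_q\le\|h\|_q,\qquad\|\partial_{e_j}Ah\|_q\le\frac2k\|h\|_q.
\end{equation}
The second bound holds because the sum over $y_j$ telescopes, leaving
$2k^{n-1}$ translates of $\pm h$.

Let $g=Af$. Each $y\in\{1,\ldots,k\}^n$ is a sum of $k$ vectors from
$\{0,1\}^n$, so $\|\partial_yf\|_q\le kM$ by~\eqref{eq:subadditive}.
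Averaging over $y$ gives $\|g-f\|_q\le kM$. Hence, by~\eqref{eq:subadditive}
again,
\begin{equation}\label{eq:long}
\|\partial_{\frac m2e_j}f\|_q\le\|\partial_{\frac m2e_j}g\|_q+2\|g-f\|_q
\le\frac m2\|\partial_{e_j}g\|_q+2kM.
\end{equation}

Now fix $\delta\in\{-1,0,1\}^n$, and go from $x$ to $x+\delta$ one
coordinate at a time. The $j$th step changes $g$ by
$\delta_j\partial_{e_j}g(x+u_j)$, where
$$
u_j=(\delta_1,\ldots,\delta_{j-1},\min\{\delta_j,0\},0,\ldots,0)\in\{-1,0,1\}^n.
$$
Adding up the steps, we obtain the identity
\begin{equation}\label{eq:key}
\partial_\delta g-\sum_{j=1}^n\delta_j\partial_{e_j}g
=\sum_{j=1}^n\delta_j\,\partial_{u_j}\partial_{e_j}g
=\sum_{j=1}^n\delta_j\,\partial_{e_j}A(\partial_{u_j}f).
\end{equation}
Since $\partial_\delta g=A\partial_\delta f$, it follows from~\eqref{eq:box}
that
$$
\Big\|\sum_{j=1}^n\delta_j\partial_{e_j}g\Big\|_q\le
\|\partial_\delta f\|_q+\frac{2nM}{k}.
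$$
Apply~\eqref{eq:linear} to the vectors $v_j=\partial_{e_j}g(x)$ and
average over $x$. Together with the last bound and Minkowski's
inequality, this gives
\begin{equation}\label{eq:short}
\Big(\sum_{j=1}^n\|\partial_{e_j}g\|_q^q\Big)^{1/q}
\le K\Big(\E_\delta\Big\|\sum_{j=1}^n\delta_j\partial_{e_j}g\Big\|_q^q\Big)^{1/q}
\le K\Big(D+\frac{2nM}{k}\Big).
\end{equation}
By~\eqref{eq:long}, \eqref{eq:short} and $M\le3^nD$,
$$
\Big(\sum_{j=1}^n\|\partial_{\frac m2e_j}f\|_q^q\Big)^{1/q}
\le\Big(\frac K2+\frac{n3^nK}{k}+\frac{2n3^nk}{m}\Big)mD.
$$
The factor in parentheses does not depend on $f$, so it bounds
$\Gamma_q(X;n,m)$. Taking $m=2k^2$ and letting $k\to\infty$ shows that
$\inf_m\Gamma_q(X;n,m)\le K/2$ for every $n$. \qed

\begin{remark}
For $1\le p\le q$, Mendel and Naor also study the constant
$\Gamma_q^{(p)}(X)$, defined by using $p$th powers of distances
in~\eqref{eq:metric} and the factor $\Gamma^pm^pn^{1-p/q}$ on the right.
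Suppose that
$(\sum_j\|v_j\|_X^q)^{1/q}\le C(\E_\e\|\sum_j\e_jv_j\|_X^p)^{1/p}$ for all
finite sequences in $X$. By H\"older's inequality, \eqref{eq:linear} then
holds with exponent $p$ and $K=(3/2)^{1/p}n^{1/p-1/q}C$. The argument above
uses~\eqref{eq:linear} for one $n$ at a time and is valid for any exponent
at least $1$. So it also gives $\Gamma_q^{(p)}(X)\le\frac34C$.
\end{remark}

\section{A bound on the scaling parameter}

To prove Theorem~\ref{thm:scale} we repeat the argument of
Section~\ref{sec:hard} on the continuous torus $\T=\R^n/(m\Z)^n$, with two
changes. We estimate increments on average, which removes the factor
$3^n$, and we use a smooth kernel, which turns $n/k$ into $\sqrt n/k$.

Fix $f:\Z_m^n\to X$, let $D$ be as in~\eqref{eq:goal}, and define
$F:\T\to X$ by $F(x)=f(\lfloor x\rfloor)$, the integer part being taken
in each coordinate. We use the notation $\|\cdot\|_q$ and $\partial_u$ on
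$\T$ as well, with normalized Lebesgue measure and $u\in\R^n$. Thus
$\|\partial_uF\|_q=\|\partial_uf\|_q$ for $u\in\Z^n$. For a random vector
$Z$ in $\R^n$ put
$$
\omega(Z)=\big(\E\|\partial_ZF\|_q^q\big)^{1/q}.
$$
Then $\omega(\delta)=D$, and by~\eqref{eq:subadditive} we have
$\omega(Z+Z')\le\omega(Z)+\omega(Z')$, whatever the joint law of $Z$ and
$Z'$. The next lemma splits a random step into two uniform ones. For
related comparisons see \cite[Lemma~2.6]{MN08} and~\cite[\S4]{EMN19}.

\begin{lemma}\label{lem:steps}
If $Z$ has independent symmetric coordinates with $|Z_j|\le1$ and
$\E|Z_j|\le\frac23$, then $\omega(Z)\le2D$.
\end{lemma}

\begin{proof}
A uniform point of $\T$ can be written as $x+U$, with $x$ and $U$
independent and uniform on $\Z_m^n$ and $[0,1)^n$. Take them independent
of $Z$. Then $\partial_ZF(x+U)=\partial_Wf(x)$, where
$W=\lfloor U+Z\rfloor$, and so $\omega(Z)=\omega(W)$. The coordinates of
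$W$ are independent, lie in $\{-1,0,1\}$, and satisfy
$\Pr[W_j=1]=\Pr[W_j=-1]=\frac12\E|Z_j|$.

Let $S$ be a random set, independent of $\delta$, which contains each $j$
independently with probability $\frac32\E|Z_j|$. Obtain $\delta'$ from
$\delta$ by interchanging the values $0$ and $1$ in the coordinates that
belong to $S$. Then $\delta'$ is uniform on $\{-1,0,1\}^n$, and
$\delta-\delta'$ has the same law as $W$. Hence
$\omega(W)\le\omega(\delta)+\omega(-\delta')=2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
We may assume that $C_q(X)<\infty$. Let $k=\lceil\sqrt n\,\rceil$ and
$$
\varphi(t)=\frac1k\cos^2\Big(\frac{\pi t}{2k}\Big)\mathbf 1_{[-k,k]}(t),
\qquad\rho(y)=\prod_{j=1}^n\varphi(y_j).
$$
(The density $\varphi$ is the classical minimizer of Fisher information on
an interval. Fisher information is also used in~\cite{CWX26}.) Let $Y$ be
a random vector with density $\rho$, and write
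$\nabla_u=\sum_ju_j\frac{\partial}{\partial x_j}$. The variables
$\varphi'(Y_j)/\varphi(Y_j)$ are independent, with mean zero and variance
$\int_{-k}^k(\varphi')^2/\varphi=\pi^2/k^2$. So for every
$\delta\in\{-1,0,1\}^n$,
\begin{equation}\label{eq:kernel}
\int_{\R^n}|\nabla_\delta\rho|
=\E\Big|\sum_{j=1}^n\delta_j\frac{\varphi'(Y_j)}{\varphi(Y_j)}\Big|
\le\frac{\pi\sqrt n}{k}\le\pi.
\end{equation}

Regard $F$ as a periodic function on $\R^n$ and let $G=\rho*F$, that is,
$G(x)=\E F(x+Y)$. Since $\rho$ is $C^1$ and compactly supported, $G$ is
$C^1$. As $\varphi$ decreases on $[0,k]$, we have $\E|Y_j|\le k/2$. Thus
Lemma~\ref{lem:steps} applies to $Y/k$, and
$\|G-F\|_q\le\omega(Y)\le k\,\omega(Y/k)\le2kD$. In place
of~\eqref{eq:long} we get
\begin{equation}\label{eq:long2}
\|\partial_{\frac m2e_j}f\|_q\le\frac m2\|\nabla_{e_j}G\|_q+4kD.
\end{equation}
In place of~\eqref{eq:key}, the fundamental theorem of calculus gives
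$$
\partial_\delta G-\nabla_\delta G
=\int_0^1\partial_{t\delta}\nabla_\delta G\,dt
=\int_0^1(\nabla_\delta\rho)*(\partial_{t\delta}F)\,dt.
$$
By~\eqref{eq:kernel}, therefore,
$\|\nabla_\delta G\|_q\le\|\partial_\delta F\|_q+
\pi\int_0^1\|\partial_{t\delta}F\|_q\,dt$.
Apply~\eqref{eq:linear} to $v_j=\nabla_{e_j}G(x)$ and integrate over $\T$.
Using Minkowski's inequality, and then Lemma~\ref{lem:steps} with
$Z=t\delta$, we find that
$$
\Big(\sum_{j=1}^n\|\nabla_{e_j}G\|_q^q\Big)^{1/q}
\le K\Big(D+\pi\int_0^1\omega(t\delta)\,dt\Big)\le(1+2\pi)KD.
$$
With~\eqref{eq:long2}, $K\le\sqrt{3/2}\,C_q(X)$ and $k\le2\sqrt n$, this
yields
\[
\Gamma_q(X;n,m)\le\frac{(1+2\pi)K}{2}+\frac{4kn^{1/q}}{m}
\le5\,C_q(X)+\frac{8n^{\frac12+\frac1q}}{m}.\qedhere
\]
\end{proof}

\section{Discussion and open problems}

1. Let $\beta(q)$ be the infimum of those $\beta$ for which every Banach
space of cotype $q$ satisfies~\eqref{eq:metric} with some $m=O(n^\beta)$
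and with $\Gamma$ independent of $n$. Then
$$
\frac12\le\beta(q)\le\frac12+\frac1q.
$$
The upper bound is Theorem~\ref{thm:scale}. For $q=2$ the lower bound
follows from the inequality $\Gamma_q(X;n,m)\ge n^{1/q}/m$
of~\cite[Lemma~2.3]{MN08}. For $q>2$ it follows from a recent result of
Cheng and Liu~\cite[Proposition~2.1]{CL26}: if $0<\alpha<1-2/q$, then the
Lipschitz-free space $X$ over $(c_0,\|x-y\|_\infty^\alpha)$ has cotype $q$.
Indeed, this $X$ contains an isometric copy of $\Z_m^n$ with the
$\alpha$th power of its $\ell_\infty$ metric. So~\eqref{eq:metric} forces
$n^{1/q}(m/2)^\alpha\le\Gamma m$, whence
$\beta(q)\ge\frac1{q(1-\alpha)}$, and we let $\alpha\to1-2/q$. We do not
know the value of $\beta(q)$ for any $q$.

\smallbreak
2. The two bounds in Theorem~\ref{thm:main} differ by the factor
$\big(\frac32(q+1)\big)^{1/q}$, which is at most $3/\sqrt2$ and tends to
$1$ as $q\to\infty$. What are the best constants for a fixed $q$?

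\begin{thebibliography}{99}

\bibitem{Beg99} B. Begun, A remark on almost extensions of Lipschitz
functions, {\em Israel J. Math.} {\bf 109} (1999), 151--155.

\bibitem{Bou86} J. Bourgain, The metrical interpretation of
superreflexivity in Banach spaces, {\em Israel J. Math.} {\bf 56} (1986),
222--230.

\bibitem{Bou87} J. Bourgain, Remarks on the extension of Lipschitz maps
defined on discrete sets and uniform homeomorphisms, in {\em Geometrical
Aspects of Functional Analysis (1985/86)}, Lecture Notes in Math.
{\bf 1267}, Springer, 1987, 157--167.

\bibitem{BMW86} J. Bourgain, V. Milman and H. Wolfson, On type of metric
spaces, {\em Trans. Amer. Math. Soc.} {\bf 294} (1986), 295--317.

\bibitem{CL26} L. Cheng and C. Liu, A coarsely and uniformly universal
Banach space with finite cotype, arXiv:2612.09743.

\bibitem{CWX26} Q. Cheng, Y. Wang and B. Xiang, Sharp metric cotype
inequalities for $L_1$ via nonlinear cut smoothing, arXiv:2609.08749.

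\bibitem{Enflo78} P. Enflo, On infinite-dimensional topological groups,
in {\em S\'eminaire sur la G\'eom\'etrie des Espaces de Banach
(1977--1978)}, Exp. 10--11, \'Ecole Polytechnique, Palaiseau, 1978.

\bibitem{EG26} A. Eskenazis and M. Gordin, Metric reverse
Kwapie\'n--Sch\"utt inequalities, arXiv:2612.16899.

\bibitem{EMN19} A. Eskenazis, M. Mendel and A. Naor, Nonpositive curvature
is not coarsely universal, {\em Invent. Math.} {\bf 217} (2019), 833--886.

\bibitem{GMN11} O. Giladi, M. Mendel and A. Naor, Improved bounds in the
metric cotype inequality for Banach spaces, {\em J. Funct. Anal.}
{\bf 260} (2011), 164--194.

\bibitem{IHV20} P. Ivanisvili, R. van Handel and A. Volberg, Rademacher
type and Enflo type coincide, {\em Ann. of Math.} {\bf 192} (2020),
665--678.

\bibitem{JLW26} Y. Jiao, S. Luo and L. Wu, The sharp scale inequality for
the Schatten trace class, arXiv:2610.21445.

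\bibitem{Men} M. Mendel, Improved scaling in the metric cotype inequality,
as cited in~\cite{EG26}.

\bibitem{MN08} M. Mendel and A. Naor, Metric cotype, {\em Ann. of Math.}
{\bf 168} (2008), 247--298; arXiv:math/0506201.

\bibitem{Ribe76} M. Ribe, On uniformly homeomorphic normed spaces,
{\em Ark. Mat.} {\bf 14} (1976), 237--244.

\end{thebibliography}

\end{document}
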